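\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{{\sf P}}
\newcommand{\PR}{\overleftarrow{\sf P}}
\newcommand{\MM}{{\cal M}}
\newcommand{\EE}{{\cal E}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Local vertex and edge expansion for rapid mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We add a new quantity, the local spread, to Montenegro's hierarchy of vertex and edge
expansion properties. It is never smaller than the evolving set gauge, and it bounds the
spectral gap and chi-square mixing time of every lazy Markov chain. On abelian Cayley
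graphs, conjugacy-invariant walks and grids it equals the spectral gap up to a universal
constant, whatever the degree. It gives the correct mixing time $O(k^2n\log n)$ on the grid
$[k]^n$, while we prove that the spread and evolving set profiles give only order
$n\log^2 n$ even on the cube.
\end{abstract}

\section{Introduction}

Many algorithms for sampling and approximate counting run a Markov chain until it is close
to its stationary distribution $\pi$, and their analysis comes down to bounding how long
this takes. Isoperimetric bounds do so by looking at one set at a time and asking how easily
a single step crosses its boundary. Jerrum and Sinclair \cite{JS} used the edge boundary,
Alon \cite{Alon} used the vertex boundary, and Lov\'asz and Kannan \cite{LK} brought in the
size of the set. The blocking conductance of Kannan, Lov\'asz and Montenegro \cite{KLM} and
the evolving sets of Morris and Peres \cite{MP} combine all three kinds of information.

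Montenegro \cite{Mon05} arranged these combined measures in a hierarchy. His main theorem
places the evolving set gauge $\psi_{evo}$ between the spread $\psi^+$ and the global spread
$\psi_{gl}$, and from this he bounds the chi-square distance and the spectral gap $\lambda$
in terms of the spread. He also showed that the spread agrees, up to a logarithmic factor,
with the square of the $2$-gradient $h_2^+$ of Houdr\'e and Tetali \cite{HT}. This led to a
mixing time of $O(k^2n\log^2n)$ on the grid $[k]^n$, one logarithm more than the truth.

The logarithm has survived later work. Evolving set bounds were given sharp constants and a
finer dependence on set size in \cite{Mon07,MT}, and Kwok, Lau and Lee \cite{KLL} bounded
$\lambda$ through robust vertex expansion. Lau and Tjowasi \cite{LT} showed that the
logarithm cannot simply be dropped: on a cycle with long jumps, $(h_2^+)^2$ is much larger
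than $\lambda$, contrary to a conjecture of Houdr\'e and Tetali. On abelian Cayley graphs
the conductance determines $\lambda$ only up to a factor of the degree \cite{KKRT}. The
spectral profile of Goel, Montenegro and Tetali \cite{GMT} does give the right answer on the
grid, but it is defined through eigenvalues and not through boundaries.

It helps to see where the loss comes from. Sort the boundary vertices of a set into groups
according to the order of magnitude of their probability of crossing. Roughly speaking,
$(h_2^+)^2$ adds the contributions of the groups and then squares, while the spread squares
and then adds. With $L$ comparable groups the two differ by a factor $L$. On the cycle of
Lau and Tjowasi the groups all sit at the same place, and the spread is right. On the cube
we will find sets whose groups sit in different places, and then the spread is too small. No
quantity that ignores where the boundary vertices lie can tell these situations apart.

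We therefore write $\pi$ as a mixture of measures, and evaluate the evolving set gauge of a
set in each of them separately. Our main theorem is that any such decomposition bounds the
spectral gap and the mixing time, provided that it is chosen before the set. The resulting
{\em local spread} $\psi_{loc}$ is at least $\psi_{evo}$, so up to an absolute constant the
theorem contains the chi-square bounds of \cite{Mon05,MP}. We then show that $\psi_{loc}$ is
within a universal constant of the spectral gap for a class of chains which includes all
symmetric walks on abelian groups, all symmetric conjugacy-invariant walks, and grids. We
know of no earlier isoperimetric bound with this property. The improvement is strict. On the
cube $\{0,1\}^n$ the local spread has order $1/n$, whereas $\psi_{evo}$ turns out to have
order exactly $\log\log n/(n\log n)$.

Several of the ingredients have precedents. Decompositions of $\pi$ are used to bound
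spectral gaps by Madras and Randall \cite{MR} and by Chen and Eldan \cite{CE}, and to prove
isoperimetric inequalities on the cube in \cite{EKLM}. Our converse bound adapts Ledoux's
semigroup proof of Buser's inequality \cite{Led}, discrete forms of which appear in
\cite{KKRT,CCZ}. Its hypothesis is modelled on the Ricci-flat graphs of Chung and Yau
\cite{CY}.

Section \ref{sec:prelim} fixes notation and recalls the earlier bounds. The main theorem is
proved in Section \ref{sec:main}. Section \ref{sec:gradients} compares the local spread with
the discrete gradients and proves the converse bound, and Section \ref{sec:grid} treats the
cube and the grid.

\section{Preliminaries} \label{sec:prelim}

Throughout, $\MM$ is an irreducible Markov chain on a finite set $K$ with at least two
states. It has transition matrix $\PP$ and stationary distribution $\pi$, and is {\em lazy},
meaning $\PP(v,v)\ge 1/2$. We write $\pi_0=\min_v\pi(v)$, and
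$\PR(v,w)=\pi(w)\PP(w,v)/\pi(v)$ for the time reversal. Norms and inner products are those
of $L^2(\pi)$ unless another measure is shown as a subscript.

The {\em mixing times} $\tau(\epsilon)$ and $\chi^2(\epsilon)$ are the least $t$ for which,
from every start, the $t$-step distribution $p^{(t)}$ satisfies
$\|p^{(t)}-\pi\|_{TV}\le\epsilon$ and $\|p^{(t)}/\pi-1\|^2\le\epsilon$ respectively. They
are related by $\tau(\epsilon)\le\chi^2(4\epsilon^2)$.

The {\em Dirichlet form} and the {\em gradient} of a function are
\begin{align*}
\EE(f,g)&=\frac12\sum_{v,w}\pi(v)\PP(v,w)(f(v)-f(w))(g(v)-g(w)),\\
Df(v)&=\Bigl(\sum_w\PR(v,w)(f(v)-f(w))^2\Bigr)^{1/2},
\end{align*}
so that $\|Df\|^2=2\EE(f,f)$. The {\em spectral gap} is $\lambda=\inf\EE(f,f)/\Var f$. For
$\pi_0\le x\le1/2$ the {\em spectral profile} $\Lambda(x)$ is the infimum of
$\EE(f,f)/\|f\|^2$ over nonzero $f\ge0$ with $\pi(f>0)\le x$. Splitting a function at its
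median shows that $\lambda\ge\Lambda(1/2)$.

For $A\subset K$, the {\em crossing probability} $c_A(v)$ is $\PR(v,A^c)$ if $v\in A$ and
$\PR(v,A)$ if $v\notin A$. Given a measure $\nu$ on $K$, put
$$
m^+(s)=\nu\{v\in A: c_A(v)>s\},\qquad m^-(s)=\nu\{v\notin A:c_A(v)>s\}.
$$
Then
\begin{equation}\label{eq:min}
\int_0^\infty m^+(s)^2\,ds=\sum_{v,w\in A}\nu(v)\nu(w)\min\{c_A(v),c_A(w)\},
\end{equation}
and the same holds for $m^-$ with a sum over $A^c$, and for $m^++m^-$ with a sum over $K$.
With $\nu=\pi$ and $A_u=\{v:\PR(v,A)>u\}$, the earlier measures of expansion are as follows.
$$
\begin{array}{lcl}
\vspace{1ex}
\text{Spread \cite{KLM}}&:&\displaystyle
 \psi^+(A)=\frac1{2\pi(A)^2}\int_0^\infty m^+(s)^2\,ds,\\
\vspace{1ex}
\text{Global spread \cite{KLM}}&:&\displaystyle
 \psi_{gl}(A)=\frac1{2\pi(A)^2}\int_0^\infty \bigl(m^+(s)^2+m^-(s)^2\bigr)\,ds,\\
\vspace{1ex}
\text{Evolving sets \cite{MP}}&:&\displaystyle
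 \psi_{evo}(A)=1-\int_0^1\sqrt{\pi(A_u)/\pi(A)}\,du,\\
\text{$2$-gradients \cite{HT}}&:&\displaystyle
 h_2^+(A)=\sum_{v\in A}\frac{\pi(v)\sqrt{c_A(v)}}{\pi(A)},\quad
 h_2^-(A)=\sum_{v\notin A}\frac{\pi(v)\sqrt{c_A(v)}}{\pi(A)}.
\end{array}
$$
The spreads and gradients here are those of the time reversal, which makes no difference for
reversible chains. For the passage from the original definition of spread to this form, see
the proof of \cite[Theorem 3.1]{Mon05}. Each quantity has a profile, for instance
$\psi_{evo}(x)=\min_{0<\pi(A)\le x}\psi_{evo}(A)$. All profiles, including $\Lambda$, are
taken to be constant for $x\ge1/2$.

The evolving set gauge makes sense for any measure $\nu$ with $V=\nu(A)>0$. Define
\begin{align}
\psi_\nu(A)&=\frac12\int_0^1\Bigl(\sqrt{\nu(A_u)/V}-1\Bigr)^2du\notag\\
&=\frac1{2V}\int_0^\infty\Bigl[\bigl(\sqrt V-\sqrt{V-m^+(s)}\bigr)^2
 +\bigl(\sqrt{V+m^-(s)}-\sqrt V\bigr)^2\Bigr]ds, \label{eq:gauge}
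\end{align}
and set $\psi_\nu(A)=0$ if $V=0$. The second form holds because, by laziness, $\nu(A_u)$
equals $V+m^-(u)$ for $u<1/2$ and $V-m^+(1-u)$ for almost every $u>1/2$. Since
$\int_0^1\pi(A_u)\,du=\pi(A)$, we have $\psi_\pi=\psi_{evo}$. Each square in
(\ref{eq:gauge}) is at most $\min\{m,m^2/V\}$ for the corresponding $m$, and the first is at
least $m^2/4V$. Thus
\begin{equation}\label{eq:sandwich}
\frac1{8V^2}\int_0^\infty m^+(s)^2\,ds\ \le\ \psi_\nu(A)\ \le\
\frac1{2V^2}\int_0^\infty\bigl(m^+(s)^2+m^-(s)^2\bigr)\,ds.
\end{equation}

The results to be improved are these.

\begin{theorem}[\cite{Mon05,MP}] \label{thm:old}
If $0<\pi(A)\le1/2$ then
$$
\psi_{gl}(A)\ge\psi_{evo}(A)\ge\frac14\,\psi^+(A),\qquad
\psi^+(A)\ge\frac{h_2^+(A)^2}{2\log(12/h_2^+(A)^2)}.
$$
For $0<\epsilon\le1$,
$$
\chi^2(\epsilon)\le\Bigl\lceil\int_{4\pi_0}^{4/\epsilon}\frac{dx}{x\,\psi_{evo}(x)}\Bigr\rceil
\le\Bigl\lceil4\int_{4\pi_0}^{4/\epsilon}\frac{dx}{x\,\psi^+(x)}\Bigr\rceil .
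$$
\end{theorem}

The remaining member of the hierarchy in \cite{Mon05}, the modified spread, lies between
$2\psi_{evo}$ and $2\psi_{gl}$.

\section{Local Spread, $\chi^2$ and the Spectral Gap} \label{sec:main}

We now define the local spread and show that it can replace $\psi_{evo}$ in Theorem
\ref{thm:old}. A total variation bound, in which each set size is considered separately,
follows from the same argument.

\begin{definition}
A {\em patch} is a pair $(\nu,\gamma)$ of a measure $\nu$ on $K$ and a {\em rate}
$\gamma>0$. A {\em cover} is a measure $\rho$ on patches with $\int\nu\,d\rho=\pi$. A set
$A$ {\em cuts} a patch if $\psi_\nu(A)\ge\gamma$. Let
$$
\beta_\rho(A)=\frac1{\pi(A)}\int\sqrt\gamma\;\nu(A)\,1_{\{\psi_\nu(A)\ge\gamma\}}\,d\rho .
$$
For $\pi_0\le x\le 1/2$ the {\em local spread} is
$$
\psi_{loc}(x)=\sup_\rho\ \min_{0<\pi(A)\le x}\beta_\rho(A)^2 .
$$
\end{definition}

A finite list of patches whose measures add up to $\pi$ is a cover, and $\beta_\rho(A)$ is
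then the average of $\sqrt\gamma$ over the mass of $A$, with uncut patches counting zero. As
with canonical paths, any one choice of $\rho$ gives a bound.

\begin{theorem} \label{thm:main}
If $\MM$ is a lazy Markov chain, reversible or not, and $\pi_0\le x\le1/2$, then
$$
512\,\Lambda(x)\ \ge\ \psi_{loc}(x)\ \ge\ \psi_{evo}(x)\ \ge\ \frac14\,\psi^+(x).
$$
Consequently $\lambda\ge\psi_{loc}(1/2)/512$, and for $0<\epsilon\le1$,
$$
\chi^2(\epsilon)\le\Bigl\lceil1024\int_{4\pi_0}^{4/\epsilon}\frac{dx}{x\,\psi_{loc}(x)}\Bigr\rceil .
$$
\end{theorem}

The two extreme covers give familiar bounds. A single patch with $\nu=\pi$ gives evolving
sets. Point masses with a common rate $\gamma$ give
$\beta_\rho(A)=\sqrt\gamma\;\pi\{v\in A:c_A(v)\ge2\gamma\}/\pi(A)$, a vertex expansion bound
like Alon's. The gain comes from covers in between. We have not optimized the constants, and
Theorem \ref{thm:old} remains numerically better when $\psi_{loc}$ and $\psi_{evo}$ are of
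the same order.

The evolving set proof is not available for a single patch, because $\nu$ need not be
stationary and $\nu(A_u)$ need not average to $\nu(A)$. The next lemma, valid for an
arbitrary measure, takes its place. We write $|E|$ for Lebesgue measure.

\begin{lemma} \label{lem:patch}
Let $(\nu,\gamma)$ be a patch and $f\ge0$. Put $S_t=\{f>t\}$, and let $E$ be the set of
$t>0$ for which $S_t$ cuts the patch. Then
$$
\sqrt\gamma\int_E2t\,\nu(S_t)\,dt\le16\,\|f\|_\nu\,\|Df\|_\nu .
$$
\end{lemma}

\begin{proof}
Let $V(t)=\nu(S_t)$ and $G(t)=\sum_v\nu(v)\,c_{S_t}(v)\,|f(v)-t|$. A transition from $v$ to
$w$ contributes to $c_{S_t}(v)$ exactly when $t$ lies between $f(v)$ and $f(w)$, so
\begin{equation}\label{eq:G}
\int_0^\infty G(t)\,dt=\frac12\,\|Df\|_\nu^2 .
\end{equation}
For each integer power of two $y$, let $I_y=\{t>0:y/2<V(t)\le y\}$ and $E_y=E\cap I_y$. We
claim that
\begin{equation}\label{eq:band}
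\gamma\,y\,|E_y|^2\le32\int_{E_y}G(t)\,dt .
\end{equation}

Scaling $\nu$ does not change $\psi_\nu$, so we may take $y=1$. Let $\mu$ be the measure on
the real line with $\mu((r,\infty))=\min\{2,\nu(f>r)\}$, and let $M(t)$ be the supremum of
$\mu(J)/|J|$ over intervals $J$ of positive length containing $t$. As $\mu$ has mass at most
$2$, the Hardy--Littlewood maximal inequality on the line gives $|\{M>r\}|\le4/r$. Hence
\begin{equation}\label{eq:HL}
\int_{E_1}\frac{dt}{M(t)}\ge\int_0^\infty\bigl(|E_1|-4s\bigr)_+\,ds=\frac{|E_1|^2}8 .
\end{equation}

Fix $t\in E_1$ which is not a value of $f$. Let $J_v$ be the closed interval with endpoints
$t$ and $f(v)$, and let $N(v)=\nu(f\in J_v)$. Since $V(t)\le1$, we have $\mu(J_v)=N(v)$ if
$f(v)>t$, and $\mu(J_v)=\min\{2-V(t),N(v)\}$ if $f(v)<t$. In both cases
$$
\min\{1,N(v)\}\le\mu(J_v)\le M(t)\,|f(v)-t| .
$$
Suppose that $B$ is contained in $S_t$ or in $S_t^c$, and that $\nu(B)=m$. List the points
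of $B$ in increasing order of $|f(v)-t|$. The mass of the points up to and including $v$ is
at most $N(v)$, so
\begin{align*}
\min\{m,m^2\}\le2\int_0^m\min\{1,r\}\,dr
 &\le2\sum_{v\in B}\nu(v)\min\{1,N(v)\}\\
 &\le2M(t)\sum_{v\in B}\nu(v)\,|f(v)-t| .
\end{align*}
Apply this to the two sets which define $m^+(s)$ and $m^-(s)$ for $A=S_t$, and integrate
over $s$. Because $V(t)>1/2$, formula (\ref{eq:gauge}) gives
$$
\gamma\le\psi_\nu(S_t)\le2\sum_\pm\int_0^\infty\min\{m^\pm(s),m^\pm(s)^2\}\,ds
\le4\,M(t)\,G(t).
$$
Dividing by $M(t)$, integrating over $E_1$ and using (\ref{eq:HL}) proves (\ref{eq:band}).

By (\ref{eq:G}) and (\ref{eq:band}), $\gamma\sum_yy|E_y|^2\le16\|Df\|_\nu^2$. Let
$t_y=\sup I_y$, with $t_y=0$ if $I_y$ is empty. If $0<t<t_y$ then $y<2V(t)$, and the powers
of two below $2V(t)$ add up to at most $4V(t)$. Therefore
$$
\sum_yy\,t_y^2=\int_0^\infty2t\sum_{y:\,t_y>t}y\;dt\le4\int_0^\infty2t\,V(t)\,dt=4\|f\|_\nu^2 .
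$$
By Cauchy--Schwarz,
\begin{align*}
\int_E2t\,V(t)\,dt\le2\sum_yy\,t_y\,|E_y|
&\le2\Bigl(\sum_yy\,t_y^2\Bigr)^{1/2}\Bigl(\sum_yy|E_y|^2\Bigr)^{1/2}\\
&\le\frac{16\,\|f\|_\nu\|Df\|_\nu}{\sqrt\gamma}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every nonempty set of size at most $x$ cuts the patch $(\pi,\psi_{evo}(x))$, so
$\psi_{loc}(x)\ge\psi_{evo}(x)$. The comparison with $\psi^+$ is (\ref{eq:sandwich}).

Now let $\rho$ be any cover and let $f\ge0$ be nonzero. Integrate Lemma \ref{lem:patch} with
respect to $\rho$. Cauchy--Schwarz and $\int\nu\,d\rho=\pi$ give
$$
\int_0^{\max f}2t\,\pi(S_t)\,\beta_\rho(S_t)\,dt\le16\,\|f\|\,\|Df\|
=16\,\|f\|\sqrt{2\,\EE(f,f)} .
$$
Since $\int_0^{\max f}2t\,\pi(S_t)\,dt=\|f\|^2$, it follows that
\begin{equation}\label{eq:sweep}
\min_{0<t<\max f}\beta_\rho(S_t)^2\le512\,\frac{\EE(f,f)}{\|f\|^2}.
\end{equation}
If $\pi(f>0)\le x$ then all these level sets have size at most $x$. Hence
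$\psi_{loc}(x)\le512\Lambda(x)$, and the bound on $\lambda$ follows.

The mixing bound comes from the spectral profile argument of \cite{GMT}, which we recall.
Let $g_t=p^{(t)}/\pi$ and $U_t=\Var g_t$, so that $g_{t+1}=\PR g_t$ and $U_0\le1/\pi_0$. By
laziness $2\PR-I$ is a contraction on $L^2(\pi)$. This gives
$\|\PR g\|^2\le\langle g,\PR g\rangle$, and so $U_t-U_{t+1}\ge\EE(g_t,g_t)$.

If $U_t\ge8$, the function $(g_t-U_t/4)_+$ is supported on a set of size at most $4/U_t$,
and its squared norm is at least $\|g_t\|^2-U_t/2\ge U_t/2$. Hence
$\EE(g_t,g_t)\ge\frac12\Lambda(4/U_t)\,U_t$. If $0<U_t<8$ the same inequality follows from
$\lambda\ge\Lambda(1/2)$. Thus $\log(U_t/U_{t+1})\ge\frac12\Lambda(4/U_t)$, and as $\Lambda$
is non-increasing,
$$
\int_{4/U_t}^{4/U_{t+1}}\frac{2\,dx}{x\,\Lambda(x)}\ge1 .
$$
Summing, $U_t>\epsilon$ implies $t<\int_{4\pi_0}^{4/\epsilon}2\,dx/(x\Lambda(x))$. Finally
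substitute $\Lambda\ge\psi_{loc}/512$.
\end{proof}

In total variation a bottleneck among small sets need not be paid for again at larger sizes,
as the blocking conductance theorem of \cite{KLM} shows. This is also true of the local
spread. For $j\ge1$ let
$$
\psi_{loc}[j]=\sup_\rho\ \min_{2^{-j-1}<\pi(A)\le2^{-j}}\beta_\rho(A)^2 ,
$$
with the value $\infty$ if there is no such set.

\begin{theorem} \label{thm:tv}
There is a universal constant $C$ such that every lazy reversible chain satisfies
$$
\tau(1/4)\le C\sum_{j\ge1}\frac1{\psi_{loc}[j]} .
$$
\end{theorem}

\begin{proof}
For such chains $\tau(1/4)$ is at most a universal constant times the largest expected time
to hit a set $B$ with $\pi(B)\ge1/2$ \cite{PS,Oli,GKOP}. Fix $B$ and a start $v\notin B$.
Let $\pi(w)g(w)$ be the expected number of visits to $w$ before $B$ is hit. Then the
expected hitting time is $\E_\pi g$, and $\EE(g,f)=f(v)$ for every $f$ which vanishes on
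$B$.

Let $t_j=\inf\{t\ge0:\pi(g>t)\le2^{-j}\}$, $\ell_j=t_{j+1}-t_j$ and
$f_j=\min\{(g-t_j)_+,\ell_j\}$, so that $g=\sum_{j\ge1}f_j$. Along each edge the increment
of $f_j$ has the sign of that of $g$ and is no larger in absolute value. Hence
$\EE(f_j,f_j)\le\EE(g,f_j)\le\ell_j$. For $0<t<\ell_j$ the set $\{f_j>t\}$ has size in
$(2^{-j-1},2^{-j}]$, so if $\ell_j>0$ then (\ref{eq:sweep}) gives
$$
\psi_{loc}[j]\;\ell_j^2\,2^{-j-1}\le\psi_{loc}[j]\,\|f_j\|^2\le512\,\ell_j .
$$
Therefore $\E_\pi f_j\le\ell_j2^{-j}\le1024/\psi_{loc}[j]$. Sum over $j$.
\end{proof}

\section{Discrete Gradients} \label{sec:gradients}

This section asks how close the local spread comes to the spectral gap. We first see what
happens if the cover is allowed to depend on the set.

\begin{theorem} \label{thm:h2}
For every set $A$ with $0<\pi(A)\le1/2$,
$$
\frac{h_2^+(A)+h_2^-(A)}{\sqrt2}\ \ge\ \sup_\rho\beta_\rho(A)\ \ge\ \frac{h_2^+(A)}{\sqrt2}.
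$$
\end{theorem}

Choosing the cover after the set thus leads to the $2$-gradient, and by \cite{LT} no
constant multiple of its square is a lower bound on $\lambda$. Theorem \ref{thm:main} says
that the inequality conjectured by Houdr\'e and Tetali becomes true, with no logarithm, once
the two choices are made in the other order. For the following chains the corrected
inequality is also tight.

\begin{definition}
A chain {\em has squares} if for every $z\in K$ there are random states $Y,Y',W$ such that
$Y$ and $Y'$ are independent with law $\PP(z,\cdot)$, the law of $W$ given $Y$ is
$\PP(Y,\cdot)$, and the law of $W$ given $Y'$ is $\PP(Y',\cdot)$.
\end{definition}

In other words, two independent steps from $z$ can be completed to a square, each half of
which is a two-step walk.

\begin{theorem} \label{thm:converse}
If $\MM$ is lazy, reversible and has squares, then for $\pi_0\le x\le1/2$,
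$$
512\,\Lambda(x)\ge\psi_{loc}(x)\ge\frac{\Lambda(2x)}{4608}
\qquad\text{and}\qquad
512\,\lambda\ge\psi_{loc}(1/2)\ge\frac{\lambda}{4608}.
$$
\end{theorem}

Neither the degree nor the smallest transition probability appears in these bounds.

\begin{example} \label{ex:groups}
Let a finite group act on $K$, and let a step be $z\mapsto az$, where the law of $a$ is
symmetric and invariant under conjugation. For independent $a,b$ with this law take $Y=az$,
$Y'=bz$ and $W=abz$. Then $W=aY'=(aba^{-1})Y$, so the chain has squares. This covers every
weighted abelian Cayley graph, including the cube and the cycle of \cite{LT}, as well as
random transpositions and the Bernoulli--Laplace chain.

Squares pass to Cartesian products. If the two steps use different coordinates, perform
both, and otherwise use a square in the common factor. They also pass to quotients. If a map
$F$ sends each $\widetilde\PP(z,\cdot)$ to $\PP(F(z),\cdot)$, then it sends squares of
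$\widetilde\PP$ to squares of $\PP$.
\end{example}

\begin{example}
Theorem \ref{thm:converse} does not extend to all reversible chains. Take the lazy simple
random walk on two $n$-cliques joined by an edge, for which $\lambda$ has order $n^{-2}$. If
$A$ is one clique, then each side of the boundary is a single vertex, whose mass and
crossing probability both have order $1/n$. So $h_2^\pm(A)=O(n^{-3/2})$, and Theorem
\ref{thm:h2} gives $\psi_{loc}(1/2)=O(n^{-3})$. This loss is of a different kind from the
logarithm. It concerns the dependence on set size, which is the subject of the refinements
in \cite{Mon07}, and the local spread does not subsume those.
\end{example}

We do not know whether squares can be replaced in Theorem \ref{thm:converse} by the weaker
assumption of non-negative Bakry--\'Emery curvature.

\begin{proof}[Proof of Theorem \ref{thm:h2}]
By (\ref{eq:min}), (\ref{eq:sandwich}) and $\min\{a,b\}\le\sqrt{ab}$, a patch cut by $A$
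satisfies
$$
\sqrt\gamma\,\nu(A)\le\sqrt{\psi_\nu(A)}\,\nu(A)\le\frac1{\sqrt2}\sum_{v\in K}\nu(v)\sqrt{c_A(v)} .
$$
Integrating with respect to $\rho$ gives the upper bound. For the lower bound use the point
masses $\pi(v)\delta_v$. If $v\in A$ then the gauge of $A$ in this measure is $c_A(v)/2$,
and we take that as the rate whenever it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Only the lower bounds remain to be shown. Let $H_t=e^{t(\PP-I)}$, fix a set $A$ with
$0<\pi(A)\le x$, and let $g_t=H_t1_A$. Write $D^+$ for the gradient in which $f(v)-f(w)$ is
replaced by its positive part. By reversibility $\|D^+f\|^2=\EE(f,f)$.

We first use the squares to transport edges. Move a pair $(z,z')$ with $\PP(z,z')>0$ to the
pair $(Y,W)$, sampled from the square at $z$ conditionally on $Y'=z'$. Run this chain of
pairs at rate one, starting from $X_0=z$ and $X'_0\sim\PP(z,\cdot)$. Induction on the number
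of jumps shows that:
\begin{itemize}
\item[(a)] given $X_0'=z'$, the laws of $X_t$ and $X_t'$ are $H_t(z,\cdot)$ and
$H_t(z',\cdot)$;
\item[(b)] without conditioning, $(X_t,X_t')=(v,w)$ with probability $H_t(z,v)\PP(v,w)$.
\end{itemize}
By (a),
\begin{equation}\label{eq:transport}
H_tf(z)-H_tf(z')=\E\bigl[f(X_t)-f(X_t')\mid X_0'=z'\bigr].
\end{equation}

This has two consequences. First, Jensen's inequality and (b) give
$(DH_tf)^2\le H_t\bigl((Df)^2\bigr)$. Differentiating $H_s\bigl((H_{t-s}f)^2\bigr)$ in $s$,
$$
H_t(f^2)-(H_tf)^2=\int_0^tH_s\bigl((DH_{t-s}f)^2\bigr)\,ds\ge t\,(DH_tf)^2 .
$$
For $f=1_A$ this shows that
\begin{equation}\label{eq:revP}
D^+g_t(z)^2\le g_t(z)/t .
\end{equation}

Second, let $\nu=H_t(z,\cdot)$ and $q_{z'}(v)=\Pr(X_t'\notin A\mid X_t=v,\ X_0'=z')$. By (a)
the state $X_t$ is independent of $X_0'$, so (b) gives
$\sum_{z'}\PP(z,z')q_{z'}(v)=c_A(v)$ for $v\in A$. As $0\le q_{z'}\le1$,
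$$
\sum_{z'}\PP(z,z')\,q_{z'}(v)\,q_{z'}(w)\le\min\{c_A(v),c_A(w)\}\qquad(v,w\in A).
$$
From (\ref{eq:transport}) we have $g_t(z)-g_t(z')\le\sum_{v\in A}\nu(v)q_{z'}(v)$. Square
the positive part, average over $z'$, and use (\ref{eq:min}) and (\ref{eq:sandwich}). Since
$\nu(A)=g_t(z)\le1$, the result is
\begin{equation}\label{eq:grad}
D^+g_t(z)^2\le8\,g_t(z)^2\,\psi_\nu(A)\le8\,g_t(z)\,\psi_\nu(A).
\end{equation}

Now fix $T>0$. For $z\in K$, $0<t<T$ and $0<\gamma<1/(8t)$, give the patch
$(H_t(z,\cdot),\gamma)$ the weight
$$
d\rho=\frac{\pi(z)}{\sqrt{2T}}\,\frac{d\gamma}{\sqrt\gamma}\,dt .
$$
This is a cover, because $\pi H_t=\pi$ and
$\int_0^T\!\int_0^{1/(8t)}\gamma^{-1/2}d\gamma\,dt=\sqrt{2T}$, and it does not depend on
$A$. By (\ref{eq:revP}) and (\ref{eq:grad}),
\begin{align}
\pi(A)\,\beta_\rho(A)
&=\frac1{\sqrt{2T}}\int_0^T\sum_z\pi(z)\,g_t(z)
  \min\Bigl\{\psi_{H_t(z,\cdot)}(A),\frac1{8t}\Bigr\}\,dt\notag\\
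&\ge\frac1{8\sqrt{2T}}\int_0^T\EE(g_t,g_t)\,dt
 =\frac{\pi(A)-\langle1_A,g_{2T}\rangle}{16\sqrt{2T}} .\label{eq:escape}
\end{align}

It remains to choose $T$. Let $\kappa=\Lambda(2x)$ if $x\le1/4$, and
$\kappa=\lambda\ge\Lambda(2x)$ otherwise. We claim that $\phi_t=(g_t-1/2)_+$ satisfies
$\|\phi_t\|\le e^{-\kappa t}\sqrt{\pi(A)}$. If $x\le1/4$ then $\pi(\phi_t>0)\le2x$ by
Markov's inequality, so
$$
\frac d{dt}\|\phi_t\|^2=-2\,\EE(g_t,\phi_t)\le-2\,\EE(\phi_t,\phi_t)\le-2\kappa\,\|\phi_t\|^2 .
$$
If $x>1/4$ then the claim follows from $\phi_t\le|g_t-\pi(A)|$. Taking $T=1/\kappa$,
$$
\langle1_A,g_{2T}\rangle\le\frac{\pi(A)}2+\sqrt{\pi(A)}\,\|\phi_{2T}\|
\le\Bigl(\frac12+e^{-2}\Bigr)\pi(A)\le\frac23\,\pi(A).
$$
Then (\ref{eq:escape}) gives $\beta_\rho(A)^2\ge\kappa/4608$.
\end{proof}

\section{A Grid Walk} \label{sec:grid}

The lazy walk on the grid $[k]^n$ picks a coordinate uniformly and tries to change it by
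$+1$ or $-1$, with probability $1/4$ each. It stays put otherwise, or if the move would
leave the grid. The case $k=2$ is the cube, where each coordinate is flipped with
probability $1/(4n)$.

Morris and Peres \cite{MP} obtained the correct mixing time of the cube by applying their
gauge only to Hamming balls. One might hope that the same estimate holds for all sets, and
that the extra logarithm in \cite{Mon05} comes from passing through $h_2^+$. This is not so.

\begin{theorem} \label{thm:cube}
On the cube $\{0,1\}^n$, for large $n$ and uniformly for $e^{-n^{1/3}}\le x\le1/2$, both
$\psi_{evo}(x)$ and $\psi_{gl}(x)$ are
$$
\Theta\Bigl(\frac{\log(1/x)+\log\log n}{n\log n}\Bigr).
$$
Consequently $\int_{4\pi_0}^{1/2}dx/(x\,\psi(x))=\Omega(n\log^2n)$ when $\psi$ is the
spread, the modified spread, the global spread or the evolving set gauge.
\end{theorem}

The extremal sets resemble the tribes of Ben-Or and Linial \cite{BL}, with each tribe
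replaced by a Hamming ball of a different dimension.

\begin{proof}
We begin with a binomial estimate. Let $Z$ be binomial with parameters $d$ and $1/2$, and
write $b(r)=\Pr(Z=r)$ and $B(r)=\Pr(Z\ge r)$. Summing $(2i-d)b(i)=ib(i)-(i+1)b(i+1)$ over
$i\ge r$ gives $\E[(2Z-d)1_{Z\ge r}]=r\,b(r)$. Also
$\E e^{\theta(2Z-d)}\le e^{\theta^2d/2}$, so by Jensen's inequality
$\E[2Z-d\mid Z\ge r]\le\sqrt{2d\log(1/B(r))}$. Hence
$$
b(r)\le B(r)\sqrt{8\log(1/B(r))/d}\qquad(d/2\le r\le d).
$$
Suppose $0<p<1/2$ and $d\ge32\log(1/p)$, and let $r$ be the largest integer with $B(r)>p$.
Then $r\ge d/2$ and $b(r)\le B(r)/2$, so $B(r)\le2B(r+1)\le2p$. It follows that
\begin{equation}\label{eq:binom}
\frac p2<\Pr(Z>r)\le p,\qquad b(r)+b(r+1)\le12\,p\sqrt{\log(1/p)/d}.
\end{equation}

Let $L=\lfloor\frac13\log_2n\rfloor$, $p=x/L$ and $d_j=2^j\lceil\sqrt n\rceil$ for
$1\le j\le L$. For large $n$ we have $d_j\ge32\log(1/p)$ and $\sum_jd_j\le n$, so we may
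choose disjoint blocks of coordinates of sizes $d_j$. Let $Z_j$ be the number of ones in
block $j$, let $r_j$ be the threshold in (\ref{eq:binom}), and put
$$
A=\bigcup_{j=1}^L\{Z_j>r_j\},\qquad C_j=\bigl\{Z_j\in\{r_j,r_j+1\}\bigr\}.
$$
Then $x/4\le1-e^{-x/2}\le\pi(A)\le x$. A flip in block $j$ can cross the boundary of $A$
only at a point of $C_j$, and the $d_j$ double, so $c_A\le\frac1{2n}\max_jd_j1_{C_j}$. By
(\ref{eq:min}) and (\ref{eq:binom}),
\begin{align*}
2\pi(A)^2\,\psi_{gl}(A)&\le\frac1{2n}\sum_{i,j}\pi(C_i)\,\pi(C_j)\min\{d_i,d_j\}\\
&\le\frac{72\,p^2\log(1/p)}n\sum_{i,j}2^{-|i-j|/2}\le\frac{432\,Lp^2\log(1/p)}n .
\end{align*}
Thus $\psi_{evo}(x)\le\psi_{gl}(x)=O\bigl(\log(L/x)/(nL)\bigr)$, which is the upper bound.
The statement about integrals follows on substituting $x=e^{-u}$ and integrating over
$\log2\le u\le n^{1/3}$.

For the lower bound, Talagrand \cite{Tal} proved that
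$h_2^+(A)^2=\Omega(\log(1/\pi(A))/n)$ when $\pi(A)\le1/2$. With Theorem \ref{thm:old} this
gives $\psi_{evo}(x)=\Omega(\log(1/x)/(n\log n))$. It remains to show that every $A$ with
$0<V=\pi(A)\le1/2$ has $\psi_{evo}(A)=\Omega(\log\log n/(n\log n))$.

Let $\sigma(v)=4n\,c_A(v)$ be the number of neighbours of $v$ on the other side of the
boundary, and define $\theta$ by
$$
\theta V^2=\sum_{j=1}^n\pi(\sigma\ge j)^2=\sum_{v,w}\pi(v)\pi(w)\min\{\sigma(v),\sigma(w)\}.
$$
If $m^-(0)>V$ then $m^-(s)>V$ for all $s<1/(4n)$, and (\ref{eq:gauge}) gives
$\psi_{evo}(A)=\Omega(1/n)$. Otherwise each square in (\ref{eq:gauge}) is at least $m^2/6V$,
and so $\psi_{evo}(A)\ge\theta/(96n)$.

Let $I_i$ be the probability that flipping coordinate $i$ of a uniform point crosses the
boundary. The inequality of Eldan and Gross \cite{EG} states that, for a universal $c>0$,
$$
\bigl(\E_\pi\sqrt\sigma\bigr)^2\ge c\,V^2(1-V)^2\log\Bigl(2+\frac e{\sum_iI_i^2}\Bigr).
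$$
Here $\sum_iI_i^2$ is the expected number of coordinates that cross at both of two
independent points, so it is at most $\theta V^2\le\theta$. By Cauchy--Schwarz,
$$
\bigl(\E_\pi\sqrt\sigma\bigr)^2\le\Bigl(\sum_{j=1}^nj^{-1/2}\pi(\sigma\ge j)\Bigr)^2
\le(1+\log n)\,\theta V^2 .
$$
Hence $(1+\log n)\,\theta\ge\frac c4\log(2+e/\theta)$, which forces
$\theta=\Omega(\log\log n/\log n)$.
\end{proof}

The same sets answer a question raised in \cite{KLL}. Let $q$ be the stationary flow out of
$A$, and let $R\subset A^c$ be a smallest set receiving half of it. It is suggested there
that on the cube the product $q\,\pi(R)/\pi(A)^2$ of edge expansion and robust vertex
expansion is $\Omega(1/n)$. We may take $R$ to be an initial segment of $A^c$ in decreasing
order of $c_A$. The points from the last one of $R$ onwards also receive half of the flow,
so (\ref{eq:min}) gives $\int m^-(s)^2ds\ge\pi(R)\,q/2$. The product is therefore at most
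$4\psi_{gl}(A)$, which can be $o(1/n)$.

The local spread has no such defect.

\begin{corollary}
On the grid $[k]^n$, with $k,n\ge2$, we have $\psi_{loc}(x)=\Omega(\log(1/x)/(k^2n))$ for
$\pi_0\le x\le1/2$, and the bound of Theorem \ref{thm:main} gives
$$
\tau(\epsilon)\le\chi^2(4\epsilon^2)=O\bigl(k^2n\log(n/\epsilon)\bigr)\qquad(0<\epsilon\le1/2).
$$
\end{corollary}

\begin{proof}
The walk is the quotient of the lazy walk on $\mathbb Z_{2k}^n$ obtained by identifying $j$
with $-1-j$ in each coordinate. It has squares by Example \ref{ex:groups}, so
$\psi_{loc}(x)\ge\Lambda(2x)/4608$.

The log-Sobolev constant of the cycle $\mathbb Z_{2k}$ is $\Omega(1/k^2)$, and that of an
$n$-fold product is smaller by a factor $n$ \cite{DS}. The constant cannot decrease in a
quotient, and $\Lambda(x)$ is at least $\log(1/x)$ times the log-Sobolev constant
\cite{GMT}. So $\Lambda(x)=\Omega(\log(1/x)/(k^2n))$ for $x\le 1/2$, which gives the first
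claim.

For $x\le4^{-n}$ we need a better estimate. When $n=1$ the eigenvalues of $I-\PP$ are at
least $j^2/k^2$, for $0\le j<k$, and the normalized eigenfunctions are cosines bounded by
$\sqrt2$. In dimension $n$ it follows that
$$
\frac{H_t(v,w)}{\pi(w)}\le\Bigl(1+2\sum_{j\ge1}e^{-tj^2/(nk^2)}\Bigr)^n
\le\bigl(1+2k\sqrt{n/t}\,\bigr)^n .
$$
At $t=64\,nk^2x^{2/n}$ this is at most $2^{-n}/x$. If $f\ge0$, $\|f\|=1$ and
$\pi(f>0)\le x$, then Jensen's inequality for the spectral measure of $f$ gives
$$
e^{-t\EE(f,f)}\le\langle f,H_tf\rangle\le2^{-n}(\E_\pi f)^2/x\le2^{-n}.
$$
Hence $\Lambda(x)=\Omega(x^{-2/n}/k^2)$. The integral in Theorem \ref{thm:main} is therefore
at most a constant times
$$
k^2\int_0^{4^{-n}}x^{2/n-1}\,dx+k^2n\int_{4^{-n}}^{1/2}\frac{dx}{x\log(1/x)}
+k^2n\log\frac2\epsilon=O\bigl(k^2n\log(n/\epsilon)\bigr). \qedhere
$$
\end{proof}

The order $k^2n\log n$ is the known mixing time of this walk, and we used its log-Sobolev
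inequality to check the cover. The point of the corollary is that a general bound in terms
of the boundaries of all sets attains this order. By Theorem \ref{thm:cube}, none of the
four profiles in the original hierarchy does.

\end{document}
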